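\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Spreading speeds of Fisher-KPP equations in incompressible flows: non-monotonicity and the sharp dependence on the amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We study how the speed of Fisher-KPP fronts depends on the amplitude $A$ of a steady periodic incompressible flow with mean zero. We show that the speed need not increase with $A$, which answers a question going back to Berestycki, Hamel and Nadirashvili, and we determine what can happen instead. For every flow the product of $A$ and the speed is nondecreasing, and this is optimal. In each dimension $n\ge2$ we find the closure of the set of effective Hamiltonians of slowly oscillating flows. This identifies all speed-amplitude curves in that regime, and all such curves up to a factor $2$ in general. For $n\ge3$ we construct one smooth flow whose speed is unbounded as $A\to\infty$, yet returns infinitely often to nearly the speed in a medium at rest. We also settle a conjecture of Liang, Xu and Zhou on almost periodic gradient drifts.

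\section{Introduction}

In this paper we study the effect of the advection on the propagation for the equation
\begin{equation}\label{eq}
\begin{cases}
u_t+A\,V(x)\cdot\nabla u=\Delta u+u(1-u), & t>0,\ x\in\RR^n,\\
u(0,\cdot)=u_0\in C_c(\RR^n,[0,1]), & u_0\not\equiv0.
\end{cases}
\end{equation}
The parameter $A>0$ is the amplitude. We also use a scale parameter $L\in\mathbb N$ and write $V_L(x)=V(x/L)$. The mean value of a periodic or almost periodic function $f$ is denoted by $\av f$, and $\|f\|$ is its supremum norm. Except where gradient drifts are discussed, $n\ge2$ and $V$ satisfies the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{$V\in C^\infty(\RR^n,\RR^n)$ is $N\ZZ^n$-periodic for some $N\in\mathbb N$, $\dv V=0$ and $\av V=0$.}
\medskip

\noindent Such a field will be called a \textbf{flow}.

Without advection, \eqref{eq} is the model of Fisher \cite{F} and of Kolmogorov, Petrovsky and Piskunov \cite{KPP}, and the invasion proceeds at speed $2$. In a flow there are two relevant speeds in each direction $e\in\mathbb S^{n-1}$: the minimal speed $c^*(e;AV)$ of pulsating fronts and the \textbf{spreading speed} $\omega(e;AV)$ of the solutions of \eqref{eq}. Both are given by principal eigenvalues \cite{GF,BH,W,BHN}; see \cite{GHR} for a recent account.

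It is known that a flow never lowers the speed below $2$ \cite{BHN}. For shear flows, Berestycki \cite{B} proved that $c^*$ increases with $A$ and that $c^*/A$ decreases. The question whether these two properties hold for all flows goes back to \cite{B,BHN}. Liu and Lou \cite{LL} proved the second one. To our knowledge the first one, that \emph{stronger stirring makes the front faster}, has remained open.

The available evidence was in its favor. In cellular flows $c^*$ grows like $A^{1/4}$ \cite{ABP,NR}, and in any flow $c^*/A$ has a limit as $A\to\infty$ \cite{Z}. The effective diffusivity of a flow is nondecreasing in $A$, by the representation formula of \cite{AM}. Ryzhik and Zlato\v s \cite{RZ} proved that in the plane $c^*$ is comparable to the square root of this diffusivity, with constants depending only on the period and the reaction.

Our starting point is the work of Liang, Xu and Zhou \cite{LXZ} on two-scale almost periodic media. Extending \cite{HNR}, they express the limit of the speeds as $L\to\infty$ by a first-order effective Hamiltonian. They deduce that in one dimension a slowly oscillating drift with mean zero slows the propagation down, and they conjecture the same for almost periodic gradient drifts in any dimension and at any scale. For incompressible drifts the limit Hamiltonian is that of Majda and Souganidis \cite{MS}. The inverse problem for it was studied by Jing, Tran and Yu \cite{JTY1}.

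One of our aims is to find all the ways in which a slowly oscillating flow can act on the propagation. It turns out that the effective Hamiltonian is subject only to the obvious constraints. In particular, monotonicity in $A$ fails in every dimension $n\ge2$. For instance, there is a planar flow in which the speed is close to $2$ at $A=1$, close to $100$ at $A=100$, and close to $2$ again at $A=10^4$, in all directions at once.

The mechanism is a thin jet swept by a cross-flow. The jet carries individuals at a speed of order $A$, but resisting the cross-flow costs a rate of order $A^2$. For large $A$ they can afford to stay in the jet only for a fraction $A^{-2}$ of the time, so the gain is of order $1/A$. We prove that no flow can produce a faster decay. Shear layers with a transverse mean flow were already considered in \cite{EMS}, and the use of thin channels along closed geodesics goes back to Hedlund \cite{He}; see also \cite{JTY2}.

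Section 2 recalls the formulas for the speeds and states the results. The universal bounds are proved in Section 3. Sections 4 and 5 treat the limits $L\to\infty$ and $A\to\infty$, and Section 6 treats gradient drifts.

\section{Preliminary and main results}

\subsection{Principal eigenvalues and the effective Hamiltonian}

For a flow $V$ and $p\in\RR^n$, let $\lambda_V(p)$ be the periodic principal eigenvalue of $\phi\mapsto e^{p\cdot x}(\Delta-V\cdot\nabla)(e^{-p\cdot x}\phi)$. Writing the eigenfunction as $e^{-w}$, we have
\begin{equation}\label{cell}
-\Delta w+|p+\nabla w|^2+V\cdot(p+\nabla w)=\lambda_V(p).
\end{equation}
The function $\lambda_V$ is convex, and it is analytic because the eigenvalue is simple. Averaging \eqref{cell} gives
\begin{equation}\label{mean}
\lambda_V(p)=\av{|p+\nabla w|^2}\ge|p|^2 .
\end{equation}
Define the \textbf{spreading set}
\[
W(V)=\{v\in\RR^n: v\cdot p\le 1+\lambda_V(p)\ \text{ for all }p\in\RR^n\}.
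\]

\begin{proposition}[\cite{GF,BH,W,BHN}]\label{known}
Let $V$ be a flow. As $t\to\infty$, the solution of \eqref{eq} satisfies $u(t,tx)\to1$ for $x$ in the interior of $W(AV)$, and $u(t,tx)\to0$ for $x\notin W(AV)$. The minimal speed of pulsating fronts in direction $e$ is
\begin{equation}\label{cstar}
c^*(e;AV)=\min_{s>0}\frac{1+\lambda_{AV}(se)}{s}.
\end{equation}
\end{proposition}

Thus $\omega(\cdot;V)$ is the radial function of the convex body $W(V)$. The function $p\mapsto\inf_{s>0}(1+\lambda_V(sp))/s$ is convex and positively homogeneous, so $c^*(\cdot;V)$ is the support function of $W(V)$. By \eqref{mean}, $2\le\omega\le c^*$.

The \textbf{effective Hamiltonian} of $V$ is
\begin{equation}\label{Hbar}
\oH_V(p)=\inf_{\chi}\ \max_{x}\ \big(|p+\nabla\chi|^2+V\cdot(p+\nabla\chi)\big),
\end{equation}
where $\chi$ runs over the smooth functions with the period of $V$. It satisfies $\oH_{AV}(p)=A^2\oH_V(p/A)$. Averaging, and the choice $\chi=0$ for $p=0$, show that it belongs to
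\[
\Hcal=\{H:\RR^n\to\RR \text{ convex}:\ H(0)=0,\ H(p)\ge|p|^2\text{ for all }p\}.
\]
For $H\in\Hcal$ we set
\[
W_H(A)=\{v\in\RR^n: v\cdot p\le 1+A^2H(p/A)\ \text{ for all }p\in\RR^n\}.
\]

The next statement is needed only for gradient drifts. Almost periodicity is understood in the sense of Bohr.

\begin{proposition}[\cite{LS,BN}; see also \cite{LXZ}]\label{ap}
Let $V$ be an almost periodic vector field of class $C^{2,\gamma}$ with bounded derivatives, and let $p\in\RR^n$. There are a unique number $\lambda_V(p)$ and a constant $C$ with the following property. For each $\delta>0$ there is $w\in C^2(\RR^n)$ such that $w,\nabla w,D^2w$ are almost periodic, $\|\nabla w\|\le C$, and \eqref{cell} holds up to an error at most $\delta$. If $\|V\|<2$, the spreading speed of \eqref{eq} with $A=1$ is
\begin{equation}\label{FG}
\omega(e;V)=\inf_{p\cdot e>0}\frac{1+\lambda_V(p)}{p\cdot e}.
\end{equation}
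\end{proposition}

\subsection{Main results}

We begin with the bounds that hold for every flow.

\begin{theorem}\label{law}
For every flow $V$ and all $0<A<A'$,
\[
\frac{A}{A'}\,W(AV)\subset W(A'V)\subset\frac{A'}{A}\,W(AV).
\]
In particular, $A\,c^*(e;AV)$ is nondecreasing in $A$ and $c^*(e;AV)/A$ is nonincreasing. The same holds for $\omega$.
\end{theorem}

The second inclusion is the result of Liu and Lou \cite{LL}. The first one is what replaces monotonicity. Our main theorem describes the slowly oscillating regime. Sets converge in the Hausdorff distance.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For every flow $V$ and $A>0$, $W(AV_L)\to W_{\oH_V}(A)$ as $L\to\infty$.
\item[(ii)] The closure of $\{\oH_V: V\text{ is a flow}\}$ for locally uniform convergence is exactly $\Hcal$.
\item[(iii)] For every $H\in\Hcal$ there are flows $V^k$ such that $W(AV^k)\to W_H(A)$, locally uniformly in $A\in(0,\infty)$.
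\end{enumerate}
\end{theorem}

Part (i) is the known vanishing viscosity limit \cite{MS,HNR,LXZ}. Parts (ii) and (iii) give the following description of the speed-amplitude curves.

\begin{corollary}\label{curves}
Let $n\ge2$ and $\gamma:(0,\infty)\to[2,\infty)$.
\begin{enumerate}
\item[(i)] Suppose that $A\gamma(A)$ is a concave function of $A^2$. Then there are flows $V^k$ such that $c^*(e;AV^k)$ and $\omega(e;AV^k)$ converge to $\gamma(A)$, uniformly in $e$ and locally uniformly in $A$. Conversely, every curve $A\mapsto\lim_{L\to\infty}c^*(e;AV_L)$ has this concavity property.
\item[(ii)] Suppose only that $A\gamma(A)$ is nondecreasing and $\gamma(A)/A$ is nonincreasing. Then there is $\hat\gamma$ as in (i) with $\gamma\le\hat\gamma\le2\gamma$.
\end{enumerate}
\end{corollary}

So, up to a factor $2$, the bound $c^*\ge2$ and Theorem \ref{law} are the only restrictions on compact ranges of amplitudes. The following special case answers the monotonicity question.

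\begin{corollary}\label{nonmono}
Let $n\ge2$, $0<K_1<\dots<K_m$ and $\varepsilon\in(0,1)$. There is a flow $V$ such that
\[
\Big|c^*(e;AV)-\min_{1\le i\le m}\Big(\frac{K_i}{A}+\frac{A}{K_i}\Big)\Big|\le\varepsilon
\qquad\text{for all }e\in\mathbb S^{n-1},\ A\in[\varepsilon,1/\varepsilon],
\]
and the same holds for $\omega$.
\end{corollary}

For small $\varepsilon$ such a flow has almost no effect at the amplitudes $K_i$, whereas at the amplitude $\sqrt{K_iK_{i+1}}$ the speed exceeds $\sqrt{K_{i+1}/K_i}$. Taking $m=1$ and letting $K_1\to\infty$ or $K_1\to0$, we see that both factors in Theorem \ref{law} are optimal.

\begin{remark}
Let $K$ be a convex body containing the ball $\{|v|\le2\}$, with support function $h_K$. Then $H(p)=\max\{|p|^2,h_K(p)-1\}$ belongs to $\Hcal$ and $W_H(1)=K$. Hence the convex bodies that are limits of spreading sets of flows are exactly those containing this ball.
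\end{remark}

\begin{remark}
Theorem \ref{main} is a density statement, and the flows it provides have large periods. We do not claim that each $H\in\Hcal$ is attained. Nor do we determine the exact class of curves at finite $L$, beyond the factor $2$ in Corollary \ref{curves}.
\end{remark}

We now fix the flow and let $A\to\infty$. In the plane, the result of \cite{RZ} quoted above implies that $c^*(e;AV)$ either stays bounded or tends to infinity. This alternative fails in every higher dimension. Let $e_3$ be the third coordinate vector.

\begin{theorem}\label{osc}
Let $n\ge3$ and $\varepsilon>0$. There is a $\ZZ^n$-periodic flow $V$ such that
\[
\liminf_{A\to\infty}c^*(e_3;AV)\le2+\varepsilon,\qquad \limsup_{A\to\infty}\omega(e_3;AV)=+\infty .
\]
\end{theorem}

Since $\omega\le c^*$, both speeds oscillate between these two extremes. Our last result concerns the conjecture in \cite{LXZ}. The periodic case was treated by Nadin \cite{N2}.

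\begin{theorem}\label{grad}
Let $n\ge1$ and let $V=\nabla Q$ be as in Proposition \ref{ap}, with $Q$ almost periodic. Then the speed \eqref{FG} satisfies $\omega(e;V)\le2$, with equality if and only if $e\cdot\nabla Q\equiv0$.
\end{theorem}

Thus the conjectured strict slow-down takes place in every direction along which $Q$ is not constant, and only in those. The class of drifts is invariant under dilations and multiplication by constants, so all scales $L$ and all positive constant growth rates are covered.

\section{Dependence on the amplitude: Proof of Theorem \ref{law}}

Call a pair $(\rho,J)$ \textbf{admissible} if $\rho$ is a smooth positive function, $J$ is a smooth vector field, both have the period of $V$, $\av\rho=1$ and $\dv J=0$. Set
\[
\Ecal_V(\rho,J)=\Av{\frac{|J-\rho V|^2}{4\rho}},\qquad \Fcal(\rho)=\Av{\frac{|\nabla\rho|^2}{4\rho}}.
\]
The next lemma is a form of the Donsker--Varadhan formula \cite{DV}. A related formula was applied to spreading speeds in \cite{N1}.

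\begin{lemma}\label{var}
For every flow $V$,
\begin{equation}\label{DV}
\lambda_V(p)=\max_{(\rho,J)\text{ admissible}}\big(p\cdot\av J-\Ecal_V(\rho,J)-\Fcal(\rho)\big).
\end{equation}
Moreover, $\av J\in W(V)$ whenever $\Ecal_V+\Fcal\le1$, and
\begin{equation}\label{cvar}
c^*(e;V)=\max\{e\cdot\av J:\ (\rho,J)\text{ admissible},\ \Ecal_V(\rho,J)+\Fcal(\rho)\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{cell} and put $X=p+\nabla w$. For an admissible pair, $\av{J\cdot X}=p\cdot\av J$ and $-\av{\rho\Delta w}=\av{\nabla\rho\cdot X}$. Multiplying \eqref{cell} by $\rho$ and averaging, we get
\[
\lambda_V(p)-p\cdot\av J=\av{\rho|X|^2+(\nabla\rho+\rho V-J)\cdot X}\ge-\Av{\frac{|\nabla\rho+\rho V-J|^2}{4\rho}}.
\]
The right-hand side equals $-\Ecal_V-\Fcal$, because $\av{V\cdot\nabla\rho}=\av{J\cdot\nabla\log\rho}=0$. Equality holds when $J=\nabla\rho+\rho(V+2X)$. This pair is admissible if $\rho$ is the positive periodic solution, with mean one, of $\Delta\rho+\dv(\rho(V+2X))=0$. This proves \eqref{DV}. The claim on $W(V)$ and the inequality $\ge$ in \eqref{cvar} follow.

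A maximizer in \eqref{DV} gives an affine minorant of $\lambda_V$ that touches it at $p$, so it satisfies $\av J=\nabla\lambda_V(p)$. Take $p=se$, where $s$ minimizes $(1+\lambda_V(se))/s$. Then $p\cdot\nabla\lambda_V(p)=1+\lambda_V(p)$. Hence $\Ecal_V+\Fcal=1$ and $e\cdot\av J=c^*(e;V)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{law}}]
We may assume $A=1$. Put $\kappa=A'>1$. Since $\Ecal_{\kappa V}(\rho,\kappa J)=\kappa^2\Ecal_V(\rho,J)$, formula \eqref{DV} gives
\[
\lambda_{\kappa V}(p)=\max_{(\rho,J)}\big(\kappa\, p\cdot\av J-\kappa^2\Ecal_V(\rho,J)-\Fcal(\rho)\big).
\]
Replacing $\Fcal$ by $\kappa^2\Fcal$ lowers the maximum, and replacing $\kappa^2\Ecal_V$ by $\Ecal_V$ raises it. As $\lambda_V\ge0$, we obtain
\[
\lambda_V(p/\kappa)\le\kappa^2\lambda_V(p/\kappa)\le\lambda_{\kappa V}(p)\le\lambda_V(\kappa p).
\]
By the definition of $W$, this yields $\kappa^{-1}W(V)\subset W(\kappa V)\subset\kappa W(V)$.
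\end{proof}

\section{Slowly oscillating flows: Proof of Theorem \ref{main} and its corollaries}

We first include a short proof of the limit $L\to\infty$ in the form needed here.

\begin{lemma}\label{visc}
For every flow $V$, $\lambda_{V_L}\to\oH_V$ locally uniformly as $L\to\infty$.
\end{lemma}

\begin{proof}
By convexity it is enough to fix $p$. After rescaling, \eqref{cell} reads
\[
-L^{-1}\Delta w+|X|^2+V\cdot X=\lambda_L:=\lambda_{V_L}(p),\qquad X=p+\nabla w,
\]
where $w$ has the period of $V$. Evaluating at a minimum point of $w-\chi$, for any $\chi$ in \eqref{Hbar}, gives $\limsup\lambda_L\le\oH_V(p)$. In particular $\av{|X|^2}=\lambda_L$ is bounded.

Let $k\ge0$ be a mollifier supported in $\{|x|<r\}$. Put $Y=k*X=p+\nabla(k*w)$ and $m=k*|X|^2\ge|Y|^2$. Then $|\dv Y|\le C_r$, so
\[
m+k*(V\cdot X)\le\lambda_L+C_r/L .
\]
Since $|k*(V\cdot X)|\le\|V\|\sqrt m$, we have $m\le C$ for $L\ge C_r$, with $C$ independent of $r$. Also $|k*(V\cdot X)-V\cdot Y|\le r\|\nabla V\|\sqrt m$. Hence $\oH_V(p)\le\max(|Y|^2+V\cdot Y)\le\lambda_L+C_r/L+Cr$. Let $L\to\infty$ and then $r\to0$.
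\end{proof}

Lower bounds for $\oH_V$ will come from curves. Let $V$ be $\ZZ^n$-periodic, and let $\Gamma:[0,T]\to\RR^n$ be Lipschitz with $\Gamma(T)-\Gamma(0)\in\ZZ^n$. Integrating the inequality $|X|^2+V\cdot X\ge\dot\Gamma\cdot X-\frac14|\dot\Gamma-V|^2$ along $\Gamma$, with $X=p+\nabla\chi$, gives
\begin{equation}\label{curve}
\oH_V(p)\ge p\cdot\frac{\Gamma(T)-\Gamma(0)}T-\frac1T\int_0^T\frac{|\dot\Gamma-V(\Gamma)|^2}{4}.
\end{equation}

Upper bounds will come from two local constructions. Given a segment $I$ of length $\ell$ and unit direction $\tau$, use orthonormal coordinates $(t,y)\in\RR\times\RR^{n-1}$ in which $I=[0,\ell]\times\{0\}$. For $r,\beta>0$, an \textbf{$(r,\beta)$-cutoff} is a function $\vartheta\in C_c^\infty(\{|y|<r\})$ such that
\[
0\le\vartheta\le1,\qquad \vartheta=1\text{ near }0,\qquad |y|\,|\nabla\vartheta|\le\beta .
\]
A suitable function of $\beta\log(r/|y|)$ has these properties. If $q\perp\tau$ and $|\xi(t)|\le1$, then
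\begin{equation}\label{cut}
\big|\nabla\big(\xi(t)\vartheta(y)\,q\cdot y\big)-\xi\vartheta\, q\big|\le(\beta+r\|\xi'\|)\,|q| .
\end{equation}

\begin{lemma}\label{flat}
Let $U$ be an open neighborhood of $I$ and let $\eta>0$. There is an open neighborhood $U'\subset U$ of $I$ with the following property. For every $q\in\RR^n$ there is $\chi\in C_c^\infty(U)$ such that $|q+\nabla\chi|\le(1+\eta)|q|$ everywhere and $q+\nabla\chi=(q\cdot\tau)\tau$ in $U'$.
\end{lemma}

\begin{proof}
Let $q^\perp=q-(q\cdot\tau)\tau$ and $\chi=-\xi(t)\vartheta(y)\,q^\perp\cdot y$. Here $0\le\xi\le1$ equals $1$ near $[0,\ell]$ and is supported in a slightly larger interval, and $\vartheta$ is an $(r,\eta/2)$-cutoff with $r$ small. Since $|q-\xi\vartheta q^\perp|\le|q|$, the claim follows from \eqref{cut}.
\end{proof}

The second construction is a jet of speed $j$ along $I$, swept by a cross-flow of speed $S$.

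\begin{lemma}\label{jet}
Let $U$ be an open neighborhood of $I$, let $j,R,\eta>0$ and $S\ge0$. There are a divergence-free field $V\in C_c^\infty(U,\RR^n)$ and a function $\chi\in C_c^\infty(U)$ such that $|V|\le j+S+\eta$,
\begin{equation}\label{jet1}
\frac1\ell\int_I|V-j\tau|^2\le S^2+\eta,
\end{equation}
and, at every point and for all $|s|\le R$,
\begin{equation}\label{jet2}
|s\tau+\nabla\chi|^2+V\cdot(s\tau+\nabla\chi)\le s^2+\Big(js-\frac{S^2}4\Big)_++\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the unit vector of the $y_1$-axis. For any smooth $\Psi$, the field
\[
D\Psi=(\partial_{y_1}\Psi)\,\tau-(\partial_t\Psi)\,\sigma
\]
is divergence-free. Fix $r$ with $[0,\ell]\times\{|y|\le r\}\subset U$, and let $\beta>0$ be small. The constants in $O(\beta)$ below depend only on $j,S,R$.

\emph{The cross-flow.} Take $\zeta\in C_c^\infty(\{|y|<r\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|y|\le r/2$. Take a smoothed sawtooth $a\in C_c^\infty(0,\ell)$ with
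\[
|a'|\le1,\qquad \|a\|\,\|\nabla\zeta\|\le\beta,\qquad |a'|=1\text{ on an open set }\Omega\text{ with }|\Omega|>(1-\beta)\ell .
\]
Then $V^{(1)}=D(Sa\zeta)=-Sa'\zeta\,\sigma+O(\beta)$.

\emph{The test function.} Choose $\xi_1,\xi_2\in C_c^\infty(\Omega)$ with values in $[0,1]$, such that $\xi_1=1$ on $\supp\xi_2$ and $\xi_2=1$ on a set of measure at least $(1-\beta)\ell$. Let $\vartheta_1$ be an $(r_1,\beta)$-cutoff, where $r_1\le r/2$ and $r_1\|(a'\xi_1)'\|\le\beta$. Put $\theta_1=\xi_1\vartheta_1$ and $\chi=\frac S2a'\theta_1y_1$. By \eqref{cut},
\[
\nabla\chi=\tfrac S2a'\theta_1\,\sigma+O(\beta).
\]
On the support of $\theta_1$ we have $\zeta=|a'|=1$.

\emph{The jet.} Let $\vartheta_2$ be an $(r_2,\beta)$-cutoff, where $r_2$ is so small that $r_2\|\xi_2'\|\le\beta$ and $\vartheta_1=1$ for $|y|\le r_2$. Put $\theta_2=\xi_2\vartheta_2$, so that $\theta_1=1$ on $\supp\theta_2$. By \eqref{cut},
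\[
V^{(2)}=D(j\theta_2y_1)=j\theta_2\,\tau+O(\beta).
\]

Let $V=V^{(1)}+V^{(2)}$. Then $|V|\le j+S+O(\beta)$. On $I$ we have exactly $V=-Sa'\sigma+j\xi_2\tau$, so the left-hand side of \eqref{jet1} is at most $S^2+\beta j^2$. The left-hand side of \eqref{jet2} equals
\[
s^2+S^2\Big(\frac{\theta_1^2}4-\frac{\theta_1}2\Big)+j\theta_2s+O(\beta).
\]
Where $\theta_2=0$, this is at most $s^2+O(\beta)$. Where $\theta_2>0$, it equals $s^2-S^2/4+j\theta_2s+O(\beta)$ with $\theta_2\le1$. Both cases give \eqref{jet2} when $\beta$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We start with (ii). The class $\Hcal$ is closed and contains every $\oH_V$, so only density needs a proof. Fix $H\in\Hcal$ and $R>0$. Every affine minorant of $H$ is nonpositive at $0$. Hence $H$ is a uniform limit on $\{|p|\le R\}$ of functions
\[
H_0(p)=\max\Big\{|p|^2,\ \max_{1\le i\le m}(v_i\cdot p-b_i)\Big\},\qquad v_i\in\mathbb Q^n\setminus\{0\},\quad b_i\ge0 .
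\]
It suffices to approximate such an $H_0$. Put $\nu_i=v_i/|v_i|$, choose unit vectors $\nu_i^\perp\perp\nu_i$, and let $\delta,\eta\in(0,1)$. We work on the torus $\RR^n/\ZZ^n$, with $|p|\le R$.

\emph{Step 1: closed geodesics.} Choose distinct closed geodesics $\Gamma_i^0$ with directions $\nu_i$. They meet in at most finitely many points. We can therefore select finitely many short, compact, pairwise disjoint segments on them that cover a fraction at least $1-\eta$ of each $\Gamma_i^0$. Apply Lemma \ref{flat} with $q=p$ in pairwise disjoint neighborhoods of these segments. We obtain a periodic $\chi_1$ such that $|p+\nabla\chi_1|\le(1+\eta)|p|$ everywhere, and $p+\nabla\chi_1=(p\cdot\nu_i)\nu_i$ in a neighborhood of each selected segment of $\Gamma_i^0$. These neighborhoods do not depend on $p$.

\emph{Step 2: zigzags.} Inside its neighborhood, replace each selected segment of $\Gamma^0_i$ by a fine zigzag with the same endpoints, whose straight pieces have alternately the directions
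\[
\tau_i^\pm=\delta\nu_i\pm\sqrt{1-\delta^2}\,\nu_i^\perp .
\]
Call the resulting closed curve $\Gamma_i$. Remove a fraction $\eta$ of each straight piece, half at each end. We call the remaining pairwise disjoint compact segments \emph{active}. Apply Lemma \ref{flat} with $q=(p\cdot\nu_i)\nu_i$ in small disjoint neighborhoods of the active segments, contained in those of Step 1. This gives a periodic $\chi_2$ such that $|p+\nabla\chi_2|\le(1+\eta)|p|$ everywhere and
\[
p+\nabla\chi_2=s_i\tau_i^\pm,\qquad s_i=\delta\,p\cdot\nu_i,
\]
in a neighborhood of each active segment of $\Gamma_i$ with direction $\tau_i^\pm$. Again the neighborhoods do not depend on $p$.

\emph{Step 3: the flow.} In each of these last neighborhoods apply Lemma \ref{jet} with $j_i=|v_i|/\delta$ and $S_i=2\sqrt{b_i}$. Let $V$ be the sum of the fields obtained. A compactly supported divergence-free field has integral zero, so $V$ is a flow. It does not depend on $p$.

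Add the functions $\chi$ of Lemma \ref{jet} to $\chi_2$, and use the sum in \eqref{Hbar}. Outside the neighborhoods we have $V=0$. Inside we use \eqref{jet2} and the identity $j_is_i-S_i^2/4=v_i\cdot p-b_i$. Therefore
\[
\oH_V(p)\le\max\big\{(1+\eta)^2|p|^2,\ \delta^2R^2+H_0(p)+\eta\big\}.
\]

For the lower bound, parametrize $\Gamma_i$ so that $\dot\Gamma_i\cdot\nu_i=|v_i|$. Its mean velocity is then $v_i$, and $\dot\Gamma_i=j_i\tau_i^\pm$ on the zigzags. By \eqref{jet1}, the average of $\frac14|\dot\Gamma_i-V|^2$ over the active segments is at most $b_i+\eta$. The rest of the curve takes a fraction at most $2\eta$ of the time. There $|\dot\Gamma_i-V|$ is bounded by a constant depending only on $\delta$ and $H_0$. By \eqref{curve},
\[
\oH_V(p)\ge v_i\cdot p-b_i-C(\delta,H_0)\,\eta .
\]
Also $\oH_V(p)\ge|p|^2$. Taking first $\delta$ and then $\eta$ small proves (ii).

For (i) and (iii) we use the following observation. If convex functions $\Lambda_k\ge|p|^2$ converge locally uniformly to $\Lambda$, then
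\begin{equation}\label{conv}
\min_{s>0}\frac{1+\Lambda_k(se)}s\to\min_{s>0}\frac{1+\Lambda(se)}s\qquad\text{uniformly in }e\in\mathbb S^{n-1}.
\end{equation}
Indeed, the minimizers satisfy $s+1/s\le1+\Lambda_k(e)$, so they stay in a compact subset of $(0,\infty)$. The minima in \eqref{conv} are support functions. Thus (i) follows from Lemma \ref{visc} applied to $AV$.

Given $H\in\Hcal$, part (ii), Lemma \ref{visc} and a diagonal argument provide flows $V^k$ such that $\lambda_{AV^k}\to A^2H(\cdot/A)$ locally uniformly for every rational $A>0$. By \eqref{conv}, $W(AV^k)\to W_H(A)$ for these $A$. By Theorem \ref{law}, $\log c^*(e;AV^k)$ is $1$-Lipschitz in $\log A$. The support function of $W_H(A)$ is continuous in $A$, as \eqref{leg} below shows. So the convergence is locally uniform in $A$, which proves (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{curves} and \ref{nonmono}}]
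The support function $c_H(e;A)$ of $W_H(A)$ satisfies
\begin{equation}\label{leg}
A\,c_H(e;A)=\min_{\mu>0}\frac{1+A^2H(\mu e)}{\mu}.
\end{equation}
This is a concave function of $A^2$. The converse statement in Corollary \ref{curves}(i) now follows from Theorem \ref{main}(i).

For the direct statement, let $g(s)=\sqrt s\,\gamma(\sqrt s)$ be concave. Note that $g(s)\ge2\sqrt s$. Replacing $g$ by $\min\{g(s),2\sqrt s+Ms\}$ with $M$ large does not change it on a given compact subset of $(0,\infty)$. So we may assume $g(s)\le2\sqrt s+Ms$. Define
\[
H(p)=\sup_{s>0}\frac{|p|\,g(s)-1}{s}.
\]
Then $H$ is convex and $|p|^2\le H(p)\le|p|^2+M|p|$, so $H\in\Hcal$. By definition, $(1+sH(\mu e))/\mu\ge g(s)$ for all $\mu,s>0$.

Fix $s_0>0$, and let $\alpha+\beta s$ be a supporting line of $g$ at $s_0$. We have $\alpha>0$, because this line lies above $2\sqrt s$. For $\mu=1/\alpha$ we get $H(\mu e)\le\mu\beta$, and hence $(1+s_0H(\mu e))/\mu\le\alpha+\beta s_0=g(s_0)$. By \eqref{leg}, $W_H(A)$ is the ball of radius $g(A^2)/A$. Theorem \ref{main}(iii) completes the proof of (i).

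Under the assumptions of (ii), $g(s)$ is nondecreasing and $g(s)/s$ is nonincreasing. Thus $g(s)\le(1+s/s_0)g(s_0)$ for all $s,s_0>0$. The function $\hat g(s)=\inf_{s_0>0}(1+s/s_0)g(s_0)$ is concave and satisfies $g\le\hat g\le2g$. Take $\hat\gamma(A)=\hat g(A^2)/A$.

Finally, Corollary \ref{nonmono} is the case $g(s)=\min_i(K_i+s/K_i)$ of (i).
\end{proof}

\section{Limit behavior when $A\to\infty$: Proof of Theorem \ref{osc}}

At a fixed period, infinitely many jets must be very thin, and the term $\Fcal$ can no longer be neglected. We exploit the fact that a point of the plane has capacity zero, while a segment does not. At a moderate amplitude, $\rho$ can be logarithmically large at a thin jet. At a large amplitude, a cross-flow spreads $\rho$ along a segment and this gain disappears.

\begin{proof}[\textbf{Proof of Theorem \ref{osc}}]
Write $y=(x_1,x_2)$ and $\nabla^\perp=(\partial_2,-\partial_1)$, and let $\eta=\varepsilon/3$.

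\emph{Step 1: the form of the flow.} Fix an even function $G\in C_c^\infty(\{|y|<1/2\})$ with $\int|\nabla G|^2=1$, and put $h=\partial_1G$. Then $h$ is odd and $\int h^2>0$. Fix $\varphi\in C_c^\infty(-1,1)$ with $|\varphi|\le1$ and $\varphi(s)=s$ for $|s|\le1/2$.

Choose pairwise disjoint discs $D_k\subset(0,1)^2$, $k\ge1$, with radii $3r_k$. In coordinates centered at the center of $D_k$, define
\[
\Psi_k(y)=d_k\,\xi_k(x_1)\,\varphi(x_2/d_k),\qquad g_k(y)=\theta_k\,G(y/d_k),\qquad \theta_k^2=\eta\,2^{-k}r_k/3 .
\]
Here $\xi_k\in C_c^\infty(-2r_k,2r_k)$ takes values in $[0,1]$ and equals $1$ on $[-r_k,r_k]$. The number $d_k\in(0,r_k)$ is chosen in Step 2. Both functions are supported in $D_k$. On the rectangle
\[
R_k=(-r_k,r_k)\times(-d_k/2,d_k/2)\supset\supp g_k
\]
we have $\nabla^\perp\Psi_k=(1,0)$. Extend these functions periodically, and set
\[
\Psi=\sum_k\varepsilon_k\Psi_k,\qquad V_3=\sum_k\varepsilon_k\,\partial_1g_k,\qquad V=(\nabla^\perp\Psi,\,V_3,\,0,\dots,0).
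\]
The numbers $\varepsilon_k>0$ are chosen in Step 4 so that the series converge in $C^\infty$. Then $V$ is a flow.

\emph{Step 2: large speeds.} Fix $k$ and put $\Lambda=\log(r_k/d_k)$. The capacity of the annulus $\{d_k<|y|<r_k\}$ is $2\pi/\Lambda$. So there is $\zeta\in C_c^\infty(\{|y|<r_k\})$ with $0\le\zeta\le1$, $\zeta=1$ for $|y|\le d_k$, and $\int|\nabla\zeta|^2\le7/\Lambda$. Let $a=(14+2\int|\nabla h|^2)^{-1/2}$ and
\[
f(y)=1+a\big(\sqrt\Lambda\,\zeta(y)+h(y/d_k)\big),\qquad \rho=f^2/\av{f^2},
\]
extended periodically. We take $d_k$ so small that $\sqrt\Lambda\ge\|h\|$, and then $f\ge1$. The two gradients in the bracket have disjoint supports, so $\av{|\nabla f|^2}\le1/2$. By Poincar\'e's inequality on the unit square, $1\le\av{f^2}\le4$. In particular $\Fcal(\rho)\le1/2$.

Put $A_k=1/(\varepsilon_kd_k)$ and
\[
J=A_k\big(\nabla^\perp(\rho\Psi),\,\rho V_3,\,0,\dots,0\big).
\]
The pair $(\rho,J)$ is admissible, and $J-A_k\rho V=(A_k\Psi\nabla^\perp\rho,0,\dots,0)$. The gradient of $\rho$ is supported in $D_k$, where $|A_k\Psi|\le1$. Hence $\Ecal_{A_kV}(\rho,J)\le\Fcal(\rho)\le1/2$, and Lemma \ref{var} gives $\av J\in W(A_kV)$.

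Now $\av J=\mu e_3$ with $\mu=A_k\av{\rho V_3}$. Only the $k$-th term of $V_3$ contributes, since $\rho$ is constant on the other discs. Using $\int h=\int h^3=0$, we find
\[
\mu=\frac{\theta_k}{\av{f^2}}\int_{\RR^2}\big(1+a\sqrt\Lambda+ah\big)^2h
=\frac{2a\theta_k(1+a\sqrt\Lambda)}{\av{f^2}}\int h^2
\ge\frac{a^2\theta_k\sqrt\Lambda}{2}\int h^2 .
\]
We fix $d_k$ so small that the last quantity is at least $k$. This choice does not involve the numbers $\varepsilon_j$, and it gives
\begin{equation}\label{peak}
\omega(e_3;A_kV)\ge k .
\end{equation}

\emph{Step 3: small speeds.} Let $A>0$, and let $(\rho,J)$ be any admissible pair with $\Ecal_{AV}+\Fcal\le1$. Put $K=J-A\rho V$. Then
\[
\av{|K|^2/\rho}\le4,\qquad\av{|K|}\le2,\qquad\av{|\nabla\rho|}\le2 .
\]
Fix $k$ and let $\psi=x_3-\sum_{j\le k}g_j$. Since $V\cdot\nabla g_j=\varepsilon_j\partial_1g_j$, we have $V\cdot\nabla\psi=\sum_{j>k}\varepsilon_j\partial_1g_j$. Therefore
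\begin{equation}\label{flux}
e_3\cdot\av J=\av{J\cdot\nabla\psi}\le2\Big(1+\sum_{j\le k}\av{\rho|\nabla g_j|^2}\Big)^{1/2}+A\sum_{j>k}\varepsilon_j\|\partial_1g_j\| .
\end{equation}

In the coordinates of $D_j$, let $M_j(x_2)=\int|\nabla g_j|^2dx_1$, so that $\int M_j=\theta_j^2$. Take $b_j\in C_c^\infty(-r_j,r_j)$ with $0\le b_j\le1/r_j$ and $\int b_j=1$. Then
\[
|\nabla g_j|^2=b_j(x_1)M_j(x_2)+\partial_1q_j\qquad\text{for some }q_j\in C_c^\infty(R_j).
\]
The average of $\rho$ in all variables except $x_2$ has mean $1$ and total variation at most $2$ over a period. It is thus at most $3$, and
\[
\av{\rho\, b_jM_j}\le3\theta_j^2/r_j=\eta\,2^{-j}.
\]
Next, $V\cdot\nabla q_j=\varepsilon_j\partial_1q_j$ and $\av{J\cdot\nabla q_j}=0$. Hence
\[
\av{\rho\,\partial_1q_j}=-\frac{\av{K\cdot\nabla q_j}}{A\varepsilon_j}\le\frac{2\|\nabla q_j\|}{A\varepsilon_j}.
\]
Put $C_k=\sum_{j\le k}2\|\nabla q_j\|/\varepsilon_j$. From \eqref{flux} and \eqref{cvar} we conclude that
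\begin{equation}\label{trough}
c^*(e_3;AV)\le2\Big(1+\eta+\frac{C_k}A\Big)^{1/2}+A\sum_{j>k}\varepsilon_j\|\partial_1g_j\| .
\end{equation}

\emph{Step 4: choice of $\varepsilon_k$.} Let $A_0'=1$. Given $A'_{k-1}$, choose $\varepsilon_k>0$ with
\[
\varepsilon_k\big(1+\|\Psi_k\|_{C^k}+\|g_k\|_{C^k}\big)\le\eta\,2^{-k}/A'_{k-1},
\]
and put $A_k'=\max\{2A'_{k-1},\,C_k/\eta\}$. The series defining $V$ converge in $C^\infty$, and both $A_k$ and $A_k'$ tend to infinity. By \eqref{trough},
\[
c^*(e_3;A_k'V)\le2\sqrt{1+2\eta}+\eta\le2+\varepsilon .
\]
Together with \eqref{peak}, this proves the theorem.
\end{proof}

\section{Influence of a gradient drift: Proof of Theorem \ref{grad}}

\begin{proof}[\textbf{Proof of Theorem \ref{grad}}]
Fix $p\in\RR^n$. For $\delta\in(0,1)$ let $w$ be given by Proposition \ref{ap}, so that
\begin{equation}\label{appr}
-\Delta w+|p+\nabla w|^2+\nabla Q\cdot(p+\nabla w)=\lambda_V(p)+O(\delta).
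\end{equation}
All constants below are independent of $\delta$. For a positive almost periodic weight $\varrho$ write $\av f_\varrho=\av{f\varrho}/\av\varrho$. We may integrate by parts in mean values, since the divergence of a bounded field has mean zero.

Suppose first that $e\cdot\nabla Q\equiv0$, and take $\varrho=e^{-Q}$. Then $\av{e\cdot\nabla w}_\varrho=0$, and averaging \eqref{appr} gives
\[
\lambda_V(p)+O(\delta)=\av{|p+\nabla w|^2}_\varrho\ge(p\cdot e)^2 .
\]
Hence $\lambda_V(p)\ge(p\cdot e)^2$ for all $p$, and $\omega(e;V)\ge2$.

Now let $Q$ be general and take $\varrho=e^{-Q-2w}$. We have
\[
\av{\Delta w}_\varrho=\av{\nabla w\cdot(\nabla Q+2\nabla w)}_\varrho,\qquad\av{\nabla Q+2\nabla w}_\varrho=0 .
\]
So \eqref{appr} gives
\begin{equation}\label{ident}
\lambda_V(p)=|p|^2-\av{|\nabla w|^2}_\varrho+O(\delta).
\end{equation}
Thus $\lambda_V(p)\le|p|^2$, and $\omega(e;V)\le1+\lambda_V(e)\le2$. It remains to show that $\lambda_V(e)=1$ forces $f:=e\cdot\nabla Q$ to vanish.

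Take $p=e$ and assume $\lambda_V(e)=1$. Then \eqref{ident} gives $\av{|\nabla w|^2}_\varrho=O(\delta)$, and \eqref{appr} becomes
\[
f=\Delta w-\nabla w\cdot(\nabla w+2e+\nabla Q)+O(\delta).
\]
Multiply by $f$, average with the weight $\varrho$, and integrate the term with $\Delta w$ by parts. Since $\|\nabla w\|\le C$, we obtain
\begin{equation}\label{small}
\av{f^2}_\varrho\le C\av{|\nabla w|}_\varrho+C\delta\le C\sqrt\delta .
\end{equation}
If $f\not\equiv0$, almost periodicity gives $R,\kappa>0$ such that $\int_{B(x,R)}f^2\ge\kappa$ for all $x$. As $|\nabla\log\varrho|\le C$, it follows that $\int_{B(x,R)}f^2\varrho\ge\kappa e^{-CR}\varrho(x)$. Taking the mean in $x$ yields $\av{f^2}_\varrho\ge\kappa e^{-CR}/|B(0,R)|$. This contradicts \eqref{small} for small $\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} B. Audoly, H. Berestycki and Y. Pomeau, R\'eaction diffusion en \'ecoulement stationnaire rapide, \emph{C. R. Acad. Sci. Paris S\'er. IIb} 328 (2000), 255--262.
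\bibitem{AM} M. Avellaneda and A. J. Majda, An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows, \emph{Comm. Math. Phys.} 138 (1991), 339--391.
\bibitem{B} H. Berestycki, The influence of advection on the propagation of fronts in reaction-diffusion equations, in \emph{Nonlinear PDE's in Condensed Matter and Reactive Flows}, Kluwer, 2002, 11--48.
\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, \emph{Comm. Pure Appl. Math.} 55 (2002), 949--1032.
\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, The speed of propagation for KPP type problems. I: Periodic framework, \emph{J. Eur. Math. Soc.} 7 (2005), 173--213.
\bibitem{BN} H. Berestycki and G. Nadin, Asymptotic spreading for general heterogeneous Fisher-KPP type equations, \emph{Mem. Amer. Math. Soc.} 280 (2022).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.
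\bibitem{EMS} P. F. Embid, A. J. Majda and P. E. Souganidis, Comparison of turbulent flame speeds from complete averaging and the $G$-equation, \emph{Phys. Fluids} 7 (1995), 2052--2060.
\bibitem{F} R. A. Fisher, The wave of advance of advantageous genes, \emph{Ann. Eugenics} 7 (1937), 355--369.
\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.
\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.
\bibitem{HNR} F. Hamel, G. Nadin and L. Roques, A viscosity solution method for the spreading speed formula in slowly varying media, \emph{Indiana Univ. Math. J.} 60 (2011), 1229--1247.
\bibitem{He} G. A. Hedlund, Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, \emph{Ann. of Math.} 33 (1932), 719--739.
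\bibitem{JTY1} W. Jing, H. V. Tran and Y. Yu, Inverse problems, non-roundness and flat pieces of the effective burning velocity from an inviscid quadratic Hamilton-Jacobi model, \emph{Nonlinearity} 30 (2017), 1853--1875.
\bibitem{JTY2} W. Jing, H. V. Tran and Y. Yu, Effective fronts of polytope shapes, arXiv:1909.11067.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou S\'er. A} 1 (1937), 1--25.
\bibitem{LXZ} X. Liang, L. Xu and T. Zhou, Generalized principal eigenvalues of elliptic operators and spreading speeds of Fisher-KPP equations in two-scale almost periodic media, arXiv preprint, 2025.
\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 667--677.
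\bibitem{LL} S. Liu and Y. Lou, A functional approach towards eigenvalue problems associated with incompressible flow, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 3715--3736.
\bibitem{MS} A. J. Majda and P. E. Souganidis, Large scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales, \emph{Nonlinearity} 7 (1994), 1--30.
\bibitem{N1} G. Nadin, The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator, \emph{SIAM J. Math. Anal.} 41 (2010), 2388--2406.
\bibitem{N2} G. Nadin, Some dependence results between the spreading speed and the coefficients of the space-time periodic Fisher-KPP equation, \emph{European J. Appl. Math.} 22 (2011), 169--185.
\bibitem{NR} A. Novikov and L. Ryzhik, Boundary layers and KPP fronts in a cellular flow, \emph{Arch. Ration. Mech. Anal.} 184 (2007), 23--48.
\bibitem{RZ} L. Ryzhik and A. Zlato\v s, KPP pulsating front speed-up by flows, \emph{Commun. Math. Sci.} 5 (2007), 575--593.
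\bibitem{W} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002), 511--548.
\bibitem{Z} A. Zlato\v s, Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 441--453.
\end{thebibliography}

\end{document}
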